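\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\cF}{{\cal F}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\sN}{{\sf N}}
\newcommand{\sZ}{{\sf Z}}
\newcommand{\sJ}{{\sf J}}

\begin{document}

\title{Rotating charged wormholes in (anti-)de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain rotating, charged, traversable wormholes with a cosmological constant in closed form.
They solve an explicit theory, which extends Einstein-Maxwell theory by phantom scalar and vector fields and has $\Lambda$ as its only parameter.
The size, the rotation and two charges are integration constants, and the static limit has a spherical, planar or hyperbolic throat.
For $\Lambda\le0$ and charges smaller than the size parameter, the wormholes of spherical topology are analytic, horizon-free, stably causal and geodesically complete at arbitrarily large rotation.
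The same holds for large enough hyperbolic wormholes in anti-de Sitter spacetime.
For $\Lambda>0$ the throat lies between two cosmological horizons.
The geodesic equations separate, and the Kerr-Newman-(anti-)de Sitter solution is recovered when the throat closes.
We also exhibit rotating wormholes, with different asymptotics, that need only a minimally coupled Maxwell field and a perfect fluid with $p=-\varepsilon/3$.
\end{abstract}

\maketitle

\textit{Introduction ---}
A traversable wormhole joins two distant regions through a throat, which in general relativity is held open by matter violating the null energy condition~\cite{Ellis,MT}.
An electric flux through the throat makes each mouth look charged although no charged matter is present~\cite{MW}.
Kim and Lee realized this picture with a cosmological constant~\cite{KL}.
Their wormholes have spherical, planar or hyperbolic throats in anti-de Sitter (AdS) spacetime, and a pair of throats in de Sitter (dS) spacetime.
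These solutions are static.
Their source is an anisotropic fluid with no specified Lagrangian, whose transverse equation-of-state parameter is read off from the metric and depends on the radius.

Rotation is hard to include.
One approach prescribes a rotating metric and defines the source by its Einstein tensor~\cite{Teo,AA,FLMSV,SBD}; the Newman-Janis construction attempted for charged wormholes with $\Lambda=0$~\cite{KKLL} is of this kind.
For a given matter action, four-dimensional solutions have been obtained numerically or at slow rotation~\cite{KK,Islam}.
The closed-form examples have a ring singularity~\cite{Matos}, Misner strings~\cite{CG,NHN}, swirling asymptotics~\cite{Cisterna}, or a noncompact throat with only locally AdS ends~\cite{AO}.
A regular exact solution was recently found in five dimensions~\cite{Nozawa5}.
We know of no earlier closed-form solution of a four-dimensional field theory that describes a nonsingular and causal rotating charged wormhole with a spherical throat and two (A)dS ends.

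In this paper we construct such a solution.
The closest earlier work is that of Huang and Yang~\cite{HY}.
They obtained a static, asymptotically flat charged wormhole by making the scalar field of a black hole imaginary, and they proposed the (A)dS case as a further problem; static (A)dS phantom wormholes are studied in Ref.~\cite{Nozawa3}.
We apply their idea to the rotating black holes of gauged supergravity~\cite{CCLP,CC,GK}, replacing the hyperbolic plane of the axion and dilaton by a sphere with reversed kinetic term.
That continuation suggests our action and ansatz, but we verify the field equations directly and then establish the global properties.
The same calculation also yields rotating wormholes in the matter model of Ref.~\cite{KL}, with both equation-of-state parameters constant.

\vspace{.3cm}
\textit{Charged rotating wormhole with a cosmological constant ---}
The matter fields are a unit vector of scalars $\vec n=(n_1,n_2,n_3)$ and a column ${\bf A}$ of two real vector potentials, with $\bF=d{\bf A}$.
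In terms of the Pauli matrices, define
\begin{equation}
\sN=\vec n\cdot\vec\sigma\,,\qquad \sZ=(n_1\sigma_1+n_3\sigma_3)^{-1}\,,\qquad \sJ=i\sigma_2\,,\qquad V=\frac{\Lambda}{3}(2+n_3)\,.
\end{equation}
With $G=1$, the action is
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-2V+\frac12\partial_\mu\vec n\cdot\partial^\mu\vec n
-\bF^T_{\mu\nu}\sZ\big(\bF^{\mu\nu}+n_2\sJ\,{*\bF}^{\mu\nu}\big)\Big]\,. \label{action}
\end{equation}
In the vacuum $\vec n=\hat e_3$ we have $V=\Lambda$ and $\sZ={\rm diag}(1,-1)$.
The first vector is then the ordinary Maxwell field, while the second vector and the scalars are phantom fields.

The vector equations are $d\bG=0$, where $\bG=\sZ({*\bF}-n_2\sJ\bF)$.
It is convenient to use the twisted self-dual form~\cite{CJLP}.
With $\cF=\bF-i\bG$, the field equations read
\begin{gather}
d\cF=0\,,\qquad {*\cF}=i\sN\cF\,, \label{maxwell}\\
R_{\mu\nu}=Vg_{\mu\nu}-\frac12\partial_\mu\vec n\cdot\partial_\nu\vec n+{\rm Re}\,\big(\cF^\dagger_{\mu\alpha}\sN\cF_\nu{}^\alpha\big)\,, \label{einstein}\\
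\vec n\times\Big(\Box\vec n+\frac{2\Lambda}{3}\hat e_3+\frac12\cF^\dagger_{\mu\nu}\vec\sigma\cF^{\mu\nu}\Big)=0\,. \label{scalar}
\end{gather}
Indeed, the real part of the duality condition is the definition of $\bG$.
Its imaginary part follows from $\sZ\sJ=-\sJ\sZ$ and $\sZ^{-1}=(1-n_2^2)\sZ$.
Using $\sN\cF=-{*\bG}-i\,{*\bF}$, the last term of Eq.~(\ref{einstein}) becomes the usual source $\bF^T_{\mu\alpha}\sZ\bF_\nu{}^\alpha+{*\bF}^T_{\mu\alpha}\sZ\,{*\bF}_\nu{}^\alpha$.
Finally, the vector Lagrangian is $\bF^T_{\mu\nu}{*\bG}^{\mu\nu}$.
Varying the duality condition at fixed $\bF$ and contracting with $\cF^\dagger$ shows that it changes by $-\frac12\cF^\dagger_{\mu\nu}\delta\sN\cF^{\mu\nu}$, which gives Eq.~(\ref{scalar}).
Although $\sZ$ diverges at the two points $n_2=\pm1$, Eqs.~(\ref{maxwell})--(\ref{scalar}) are regular there, and we use them to define the theory on the whole sphere.

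Let $S(\theta)=\sin\theta$, $\theta$ or $\sinh\theta$ for $k=1$, $0$ or $-1$.
For arbitrary constants $\ell>0$, $a$, $Q$ and $q$, the field equations are solved by
\begin{align}
ds^2&=-\frac{\Delta}{\Sigma}\big(dt-aS^2d\phi\big)^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{D}\Big)
+\frac{DS^2}{\Sigma}\big(\rho^2d\phi-ka\,dt\big)^2\,, \label{metric}\\
\vec n&=\frac{1}{\Sigma}\big(2\ell r,\;2\ell y,\;r^2+y^2-\ell^2\big)\,,\qquad
{\bf A}=\frac1\Sigma\begin{pmatrix}Qr+q\ell\\ Q\ell-qr\end{pmatrix}\big(dt-aS^2d\phi\big)\,, \label{fields}
\end{align}
where $-\infty<r<\infty$, $\phi$ has period $2\pi$, and
\begin{equation}
\begin{gathered}
y=a\frac{dS}{d\theta}\,,\qquad \rho^2=r^2+\ell^2+a^2\,,\qquad \Sigma=r^2+\ell^2+y^2\,,\qquad D=1-\frac\Lambda3a^2S^2\,,\\
\Delta=k\rho^2-\frac\Lambda3\rho^4-2Mr+Q^2-q^2\,,\qquad M=\frac{Qq}{\ell}\,.
\end{gathered}\label{functions}
\end{equation}

To prove this, we start from a metric of Carter's separable type~\cite{Carter},
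\begin{equation}
ds^2=-\frac\Delta\Sigma\,\omega^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dy^2}{P}\Big)+\frac P\Sigma\,\varpi^2\,,\qquad
\omega=dt+Yd\psi\,,\quad \varpi=dt-Xd\psi\,,\quad \Sigma=X+Y\,, \label{carter}
\end{equation}
with arbitrary $X(r)$, $\Delta(r)$, $Y(y)$ and $P(y)$.
Its four terms define an orthonormal coframe $e^0,\dots,e^3$, oriented so that $*(e^0\wedge e^1)=e^2\wedge e^3$.
Put $u=X'/\Sigma$, $v=Y'/\Sigma$ and $\xi=\partial_t$, where a prime differentiates a function with respect to its argument.
The Appendix shows that
\begin{equation}
R_{\alpha\beta}dx^\alpha dx^\beta={\cal V}\,ds^2+{\cal E}\big[(e^0)^2-(e^1)^2+(e^2)^2+(e^3)^2\big]+\nu\,(dr^2+dy^2)+\mu\,(\xi_\alpha dx^\alpha)^2\,, \label{ricci}
\end{equation}
where
\begin{gather}
\mu=\frac{Y''-X''}{2\Sigma}\,,\qquad \nu=-\frac12(\partial_ru+\partial_yv)\,,\qquad
{\cal V}=-\frac{\Delta''+P''}{4\Sigma}+\frac{\mu(\Delta-P)}{2\Sigma}\,, \label{coeff1}\\
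4\Sigma{\cal E}=\Delta''-P''-2u\Delta'+2vP'+(\Delta-P)(u^2+v^2+2\nu)\,. \label{coeff2}
\end{gather}

For $ka\neq0$, the metric (\ref{metric}) has this form with
\begin{equation}
X=\rho^2\,,\qquad Y=y^2-a^2=-ka^2S^2\,,\qquad P=-kY-\frac\Lambda3Y^2\,,\qquad \psi=\frac{\phi}{ka}\,.
\end{equation}
Equation~(\ref{coeff1}) gives
\begin{equation}
\mu=0\,,\qquad \nu=-\frac{2\ell^2}{\Sigma^2}\,,\qquad {\cal V}=\Lambda\Big(1-\frac{2\ell^2}{3\Sigma}\Big)=V\,.
\end{equation}
The map $(r,y)\mapsto\vec n$ is an inverse stereographic projection, so $d\vec n\cdot d\vec n=4\ell^2(dr^2+dy^2)/\Sigma^2$.
The ${\cal V}$ and $\nu$ terms are therefore exactly the scalar terms of Eq.~(\ref{einstein}).

In Eq.~(\ref{coeff2}) we have $u^2+v^2+2\nu=4n_3/\Sigma$.
The terms proportional to $k$ and to $-\Lambda/3$ are, respectively,
\begin{equation*}
4-\frac{8(r^2+y^2)}{\Sigma}+4n_3\,,\qquad
8(r^2-y^2)+4(1+n_3)(X-Y)-\frac{16(r^2X-y^2Y)}{\Sigma}\,.
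\end{equation*}
Both vanish, because $2(r^2+y^2)=(1+n_3)\Sigma$ and $2(r^2X-y^2Y)=(r^2-y^2)\Sigma+(r^2+y^2)(X-Y)$.
The remaining terms give
\begin{equation}
{\cal E}=\frac{(Q^2-q^2)\,n_3+2M\ell\,n_1}{\Sigma^2}\,. \label{Egeom}
\end{equation}

We now turn to the vector fields.
Since $d\omega=v\,dy\wedge(\omega-\varpi)$ and $d\varpi=u\,dr\wedge(\varpi-\omega)$, any functions $U_1(r)$ and $U_2(y)$ define a closed form
\begin{equation}
\cF=d\Big(\frac{U_1\omega+U_2\varpi}{\Sigma}\Big)=-\partial_r\Phi\;e^0\wedge e^1+\partial_y\Phi\;e^2\wedge e^3\,,\qquad \Phi=\frac{U_1+U_2}{\Sigma}\,. \label{potential}
\end{equation}
The duality condition becomes $\partial_y\Phi=i\sN\partial_r\Phi$.
With $z=r+iy$, it holds if $\partial_z\Phi$ and $\partial_{\bar z}\Phi$ are eigenvectors of $\sN$ with eigenvalues $+1$ and $-1$.
Such eigenvectors are $\eta_+=(\bar z,\ell)^T$ and $\eta_-=(\ell,-z)^T$, which are orthogonal and have squared norm $\Sigma$.
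We choose $U_1=(Qr+q\ell,\,Q\ell-qr)^T$ and $U_2=-iy\,(Q,q)^T$, so that ${\rm Re}\,\cF=d{\bf A}$ and
\begin{equation}
\Phi=\frac{Q\eta_++q\eta_-}{\Sigma}\,,\qquad
\partial_z\Phi=-\frac{Q\bar z+q\ell}{\Sigma^2}\,\eta_+\,,\qquad
\partial_{\bar z}\Phi=\frac{Q\ell-qz}{\Sigma^2}\,\eta_-\,.
\end{equation}
Thus Eq.~(\ref{maxwell}) is satisfied.
The vector source in Eq.~(\ref{einstein}) has the form of the ${\cal E}$ term in Eq.~(\ref{ricci}), with coefficient
\begin{equation}
\partial_r\Phi^\dagger\,\sN\,\partial_r\Phi=\frac{|Q\bar z+q\ell|^2-|Q\ell-qz|^2}{\Sigma^3}=\frac{(Q^2-q^2)\,n_3+2Qq\,n_1}{\Sigma^2}\,.
\end{equation}
This equals Eq.~(\ref{Egeom}) because $M\ell=Qq$, so the Einstein equations hold.

Once the Einstein and vector equations hold, the Bianchi identity makes the bracket in Eq.~(\ref{scalar}) orthogonal to $\partial_r\vec n$ and $\partial_y\vec n$.
These vectors span the tangent plane of the sphere, and Eq.~(\ref{scalar}) follows.
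The calculation is valid for any real $k\ne0$ if $S=\sin(\sqrt k\,\theta)/\sqrt k$.
In the coordinates $(t,r,\theta,\phi)$ we have $dy\wedge\varpi=S\,d\theta\wedge(\rho^2d\phi-ka\,dt)$, so the metric, $\vec n$ and $\cF$ are analytic in $k$ and $a$.
The cases $k=0$ and $a=0$, as well as any points with $n_2=\pm1$, follow by continuity.
This completes the verification.

The parameters have the following meaning.
For $k=1$, Eq.~(\ref{potential}) gives $\frac1{4\pi}\oint\bG=(Q,q)^T$ on every sphere of constant $t$ and $r$, so the flux passes from one end to the other.
If $\ell\to0$ at fixed $M$ and $Q\ne0$, then $q\to0$, the phantom fields disappear, and we recover the Kerr-Newman-(A)dS solution in rescaled coordinates.
For $\ell>0$, take $\tilde r=\sqrt{r^2+\ell^2}$ as the radial coordinate on either side.
The metric then differs from the Kerr-Newman-(A)dS form, with mass parameter $\pm M$ and squared charge $Q^2-q^2$, only by factors $1+O(\ell^2/\tilde r^2)$ in $g_{\tilde r\tilde r}$ and in the mass term.
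Both ends therefore approach the (A)dS vacuum $\vec n=\hat e_3$.
For $\Lambda=0$ and $k=1$, their masses are $\pm M$ and their angular momenta are $\pm Ma$.
Inertial frames are dragged with angular velocity
\begin{equation}
-\frac{g_{t\phi}}{g_{\phi\phi}}=\frac{\Lambda a}{3}+\frac{aD\,(2Mr-Q^2+q^2)}{W}\,,\qquad W\equiv D\rho^4-a^2S^2\Delta\,.
\end{equation}
The second term cannot be removed by a rigid rotation of the coordinates.

For $q=0$ the metric is symmetric under $r\to-r$ and $\Delta=\rho^2f(\rho)$, where $f(\rho)=k+Q^2/\rho^2-\Lambda\rho^2/3$ is the redshift function of Ref.~\cite{KL}.
Its static limit belongs to the ansatz of that paper, with the shape function $b(\rho)=\ell^2f/\rho$.
Two other special cases are known metrics: for $k=1$ and $\Lambda=0$, setting $a=0$ gives that of Ref.~\cite{HY}, and setting $q=0$ gives the massless member of the geometries proposed in Ref.~\cite{FLMSV}.

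Next we determine when the solution is a traversable wormhole.
We assume $D>0$, which is automatic for $\Lambda\le0$; for $\Lambda>0$ we take $k=1$ and $\Lambda a^2<3$.

We begin with regularity.
There is no ring singularity, since $\Sigma\ge\ell^2$.
The quantities $S^2$, $dS/d\theta$, $S\,d\theta$, $S^2d\phi$, $S\,d\theta\wedge d\phi$ and $d\theta^2+S^2d\phi^2$ are analytic on the sphere, plane or hyperbolic plane, including the axis.
The metric, $\vec n$ and $\cF$ can be written analytically in terms of them, because $D\rho^4/\Sigma-\Sigma/D$ is divisible by $S^2$.
As $\det g=-\Sigma^2S^2$, the solution is analytic and Lorentzian wherever $\Delta\neq0$.

Horizons are the zeros of $\Delta$, which can be written as
\begin{equation}
\Delta=\rho^2\Big(k-1-\frac\Lambda3\rho^2\Big)+(r-M)^2+a^2+(\ell^2+Q^2)\Big(1-\frac{q^2}{\ell^2}\Big)\,.
\end{equation}
Hence there is no horizon if
\begin{equation}
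|q|<\ell\,,\qquad -\Lambda(\ell^2+a^2)\ge3(1-k)\,. \label{nohorizon}
\end{equation}
For $k=1$ the second condition is just $\Lambda\le0$.
For $\Lambda>0$ and $q=0$, the function $f$ decreases and has a single zero $\rho_c$.
If $\ell^2+a^2<\rho_c^2$, then $\Delta>0$ between two cosmological horizons at $r=\pm(\rho_c^2-\ell^2-a^2)^{1/2}$.
These zeros are simple and persist for small $q$.
The solution extends across them in Kerr coordinates, $d\tilde t=dt\pm\rho^2dr/\Delta$ and $d\tilde\phi=d\phi\pm a\,dr/\Delta$.

Causality in the region $\Delta>0$ is decided by $W$, since
\begin{equation}
g_{\phi\phi}=\frac{S^2W}{\Sigma}\,,\qquad g^{tt}=-\frac{W}{\Sigma\Delta D}\,.
\end{equation}
If $W>0$ throughout, $t$ is a time function and the region is stably causal.
Wherever $W<0$, the $\phi$ circles are closed timelike curves.
The cosmological constant cancels from $W$, leaving
\begin{equation}
W=\rho^4-a^2S^2\big[(k+1)\rho^2-a^2\big]+a^2S^2\Big[(r+M)^2+(\ell^2+q^2)\Big(1-\frac{Q^2}{\ell^2}\Big)\Big]\,. \label{W}
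\end{equation}
The first two terms together are at least $(r^2+\ell^2)^2$ for $k=1$ and at least $\rho^4$ for $k=-1$.
For $k=\pm1$, therefore, the condition
\begin{equation}
|Q|\le\ell \label{causal}
\end{equation}
ensures stable causality for every value of $a$.
For $k=0$ we have $W=\rho^4-a^2\theta^2(Q^2-q^2-2Mr)$, so closed timelike curves occur far from the axis unless $aQ=0$.

We now examine the flare-out condition, in the form that the throat minimizes area~\cite{HV}.
A surface of constant $t$ and $r$ has area element $S\sqrt{W/D}\,d\theta\,d\phi$, and
\begin{equation}
\partial_rW=2r(\rho^2+\Sigma)+2Ma^2S^2\,,\qquad \partial_r^2W=2(\rho^2+\Sigma)+8r^2>0\,. \label{flare}
\end{equation}
The area element thus has exactly one minimum along each radial line.
If $Ma=0$, the throat is the minimal surface $r=0$, and it flares out strictly at every point.
If $Ma\ne0$ and $k=\pm1$, the inequality $\rho^2+\Sigma>a^2S^2$ shows that the area element grows outward for $|r|\ge|M|$.
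For $k=1$, under conditions (\ref{nohorizon}) and (\ref{causal}), the part $|r|\le|M|$ of a time slice is then a compact three-manifold with strictly mean-convex boundary.
In such a manifold each nonzero class of two-dimensional integral homology contains a smooth area-minimizing surface in the interior~\cite{DLee}.
The minimizer in the class of the spheres is the throat.
For $k=0$ and $-1$ the cross sections are noncompact.
When $k=-1$ and $a\neq0$, $y$ is unbounded, so the matter fields also approach the vacuum along the throat.

\vspace{.3cm}
\textit{Rotating wormhole with a perfect fluid ---}
Equation~(\ref{ricci}) also gives rotating wormholes for the field equations of Ref.~\cite{KL}.
There the Maxwell field is minimally coupled and source-free, and the fluid has $p_r=w_1\varepsilon$ and $p_t=w_2\varepsilon$.
We take $w_1=w_2=-1/3$, the equation of state of the Wahlquist metric~\cite{Wahlquist}.
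Locally, the solution below belongs to the known charged Wahlquist family~\cite{Mars}.
What we add is a choice of parameters and coordinate domain for which it is a complete, causal wormhole.

We fix the unit of length and set, in the metric (\ref{carter}),
\begin{equation}
\begin{gathered}
X=\cosh^2r-\sin^2a\,,\qquad Y=\sin^2a-\sin^2y\,,\qquad |y|\le a\,,\\
\Delta=c+\Big(Q^2-\frac\kappa2\Big)\cosh2r-\frac\Lambda2r\sinh2r\,,\qquad
P=c+\frac\kappa2\cos2y-\frac\Lambda2y\sin2y\,.
\end{gathered}\label{fluid}
\end{equation}
Here $\kappa=1-\Lambda$, the constant $c$ is fixed by $P(a)=0$, and we assume
\begin{equation}
\Lambda\le0\,,\qquad Q^2>\kappa\,,\qquad 0<a<\arcsin\frac{1}{2|Q|}\,. \label{fluidrange}
\end{equation}
Now $\Sigma=|\cosh z|^2$, so $\nu=0$ and $\mu=-2$.
For the Maxwell field we use Eq.~(\ref{potential}) with the single function $\Phi=Q\tanh z=Q(\sinh2r+i\sin2y)/(2\Sigma)$.
It is holomorphic, so ${*\cF}=i\cF$ and $F={\rm Re}\,\cF$ is source-free.
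This field contributes $|\partial_r\Phi|^2=Q^2/\Sigma^2$ to ${\cal E}$.
On the geometric side, Eq.~(\ref{coeff2}) becomes
\begin{equation}
4\Sigma^2{\cal E}=\Sigma(\Delta''-P'')-2\Delta'\sinh2r-2P'\sin2y+2(\cosh2r-\cos2y)(\Delta-P)\,.
\end{equation}
The functions $\cosh2r$ in $\Delta$ and $\cos2y$ in $P$ each contribute $4$ to the right side.
The functions $r\sinh2r$ and $y\sin2y$ contribute $\pm2(1+\cosh2r\cos2y)$ and cancel.
Thus ${\cal E}=Q^2/\Sigma^2$, as required.

Furthermore, $\Delta''+P''=4(\Delta-P)-4\Lambda\Sigma$ gives ${\cal V}=\Lambda-2|\xi|^2$, where $|\xi|^2=(\Delta-P)/\Sigma$.
What remains of the Ricci tensor is $-2(|\xi|^2g_{\alpha\beta}+\xi_\alpha\xi_\beta)$.
This is the source of a perfect fluid moving along $\xi$, with
\begin{equation}
\varepsilon=-3p=-\frac{3|\xi|^2}{8\pi}\,.
\end{equation}
Applying Eq.~(\ref{potential}) to the one-form $\xi=(P\varpi-\Delta\omega)/\Sigma$ shows that $\xi\wedge d\xi$ vanishes identically only if $|\xi|^2$ is constant.
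At $y=0$ we have $|\xi|^2=Q^2-\kappa+Q^2\tanh^2r-\Lambda r\tanh r$, so the fluid has vorticity.

To check the global properties, note that $a<\pi/6$ and
\begin{equation}
\frac{P'}{Y'}=\kappa+\frac\Lambda2(1+2y\cot2y)\in[1,\kappa]\,.
\end{equation}
Hence $Y\le P\le\kappa Y$, and $P$ has simple zeros at $y=\pm a$.
As $P$ is even and $Y(\pm a)=0$, giving $\psi$ the period $4\pi/|P'(a)|$ closes the cross sections into smooth spheres.
Also $\Delta\ge\Delta(0)=P(0)+Q^2-\kappa>P$, so there is no horizon and the fluid velocity is timelike everywhere.
With ${\cal W}=X^2-\Delta Y^2/P$, the area element is $\sqrt{\cal W}\,dy\,d\psi$ and $g^{tt}=-{\cal W}/(\Sigma\Delta)$.
We have the bounds
\begin{equation}
X\ge\frac34\cosh^2r\,,\qquad \frac{Y^2}{P}<\frac1{4Q^2}\,,\qquad \Delta(0)<Q^2\,,\qquad
\frac{\Delta'}{X'}=2Q^2-\kappa-\frac\Lambda2(1+2r\coth2r)\le2Q^2\cosh^2r\,,
\end{equation}
the last of which uses $2r\coth2r\le\cosh2r$.
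They give ${\cal W}>5/16$ at $r=0$ and $\partial_r{\cal W}\ge\cosh^2r\sinh2r$ for $r\ge0$.
Since ${\cal W}$ is even in $r$, the spacetime is stably causal and $r=0$ is a throat that flares out strictly.
The density does not decay at large $|r|$, so these ends are neither asymptotically flat nor asymptotically AdS.

\vspace{.3cm}
\textit{Geodesics ---}
The inverse of the metric (\ref{metric}) is
\begin{equation}
\Sigma\,g^{\alpha\beta}\partial_\alpha\partial_\beta=-\frac{(\rho^2\partial_t+ka\,\partial_\phi)^2}{\Delta}+\Delta\,\partial_r^2+D\,\partial_\theta^2+\frac{(\partial_\phi+aS^2\partial_t)^2}{DS^2}\,.
\end{equation}
Because $\Sigma=\rho^2-ka^2S^2$, the Hamilton-Jacobi equation separates.
For $p_t=-E$, $p_\phi=L_z$ and $p^\alpha p_\alpha=-m^2$, there is a Carter constant ${\cal K}$ with
\begin{align}
\Sigma^2\dot r^2&=(\rho^2E-kaL_z)^2-\Delta\,(m^2\rho^2+{\cal K})\,, \label{radial}\\
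\Sigma^2\dot\theta^2&=D\,({\cal K}+km^2a^2S^2)-\frac{(L_z-aS^2E)^2}{S^2}\,, \label{angular}
\end{align}
where the dot denotes the derivative with respect to an affine parameter.

Light rays with ${\cal K}=0$ and $L_z=aS^2E$ move at constant $\theta$ with $\dot r=\pm E$.
They cross the wormhole at every latitude.
Along them, Eq.~(\ref{ricci}) gives
\begin{equation}
8\pi T_{\alpha\beta}\dot x^\alpha\dot x^\beta=-\frac{2\ell^2E^2}{\Sigma^2}\,.
\end{equation}
The null energy condition is violated, by an amount that depends on neither the charges nor $\Lambda$.
A massive particle on the axis obeys $\dot r^2=E^2-m^2\Delta/\rho^2$, and it crosses the throat if $E$ is large enough.
In AdS it is reflected at large $|r|$ and moves back and forth between the two sides, as Kim and Lee found without rotation.
In dS it continues to the opposite cosmological horizon.

Finally, suppose that $\Lambda\le0$ and $\Delta>0$ for all $r$, and let $m^2$ have either sign.
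We have $\Sigma\ge\ell^2\rho^2/(\ell^2+a^2)$ and $\Delta=O(\rho^4)$, so Eq.~(\ref{radial}) gives $|\dot r|\le C(1+|r|)$, with $C$ depending on the geodesic.
Equation~(\ref{angular}) gives $|\dot\theta|\le C(1+\theta)$, where for $k=-1$ we use $a^2S^2\le\Sigma$.
Thus $r$ and $\theta$ stay bounded on any finite affine interval.
The same equations then bound $p_r$ and $p_\theta^2+L_z^2/S^2$, and $\dot t$ is bounded as well.
The geodesic stays in a compact part of phase space and can be continued, so the spacetime is geodesically complete.
For the fluid wormhole the cross sections are compact and the radial equation is $\Sigma^2\dot r^2=(XE-p_\psi)^2-\Delta(m^2X+{\cal K})$.
Since $\Sigma\ge X$ and $\Delta\le C(1+|r|)X$, the same argument applies.

\vspace{.3cm}
\textit{Conclusions ---}
Equations (\ref{metric})--(\ref{functions}) give charged wormholes with a cosmological constant that rotate and satisfy all the field equations of one fixed theory.
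For $k=\pm1$, under conditions (\ref{nohorizon}) and (\ref{causal}), they are analytic, horizon-free, stably causal and geodesically complete, with no upper bound on the rotation parameter.
For $\Lambda>0$ the same formulas describe a rotating throat between two cosmological horizons.
Equations (\ref{fluid}) and (\ref{fluidrange}) show in addition that the matter model of Kim and Lee admits exact rotating wormholes with constant $w_1$ and $w_2$.

Several questions remain.
Our static limits differ from the solutions of Ref.~\cite{KL}, and we have not found a rotating version of their two-throat dS geometry.
The two ends of our first family have opposite mass parameters, as do those of the Huang-Yang wormhole.
We have also not studied stability, which the phantom fields put in doubt.
For the first family the action (\ref{action}) fixes the perturbation equations, so this can be examined without further assumptions about the matter.

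\vspace{.3cm}
\textit{Appendix ---}
We derive Eq.~(\ref{ricci}).
Let $h$ be the $(t,\psi)$ block of the metric (\ref{carter}), so that $\det h=-\Delta P$ and $\sqrt{-g}=\Sigma$.
Let $i,j$ run over $(r,y)$, and let $\nabla$ and $K$ be the connection and Gaussian curvature of that block.
The mixed Ricci components vanish, and the standard reduction formulas are
\begin{align}
R^A{}_B&=-\frac1{2\Sigma}\big(\partial_r{\sf M}_r+\partial_y{\sf M}_y\big)^A{}_B\,,\qquad
{\sf M}_r=\Delta\,h^{-1}\partial_rh\,,\qquad {\sf M}_y=P\,h^{-1}\partial_yh\,, \label{red1}\\
R_{ij}&=Kg_{ij}-\nabla_i\nabla_j\ln\sqrt{\Delta P}-\frac14{\rm tr}\big(h^{-1}\partial_ih\,h^{-1}\partial_jh\big)\,. \label{red2}
\end{align}
The basis dual to $(\omega,\varpi)$ is $(X\partial_t+\partial_\psi)/\Sigma$, $(Y\partial_t-\partial_\psi)/\Sigma$.
In this basis,
\begin{equation}
{\sf M}_r=\begin{pmatrix}\Delta'-u\Delta&uP\\-u\Delta&u\Delta\end{pmatrix},\qquad
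{\sf M}_y=\begin{pmatrix}vP&-vP\\ v\Delta&P'-vP\end{pmatrix}.
\end{equation}
Because the basis depends on position, the derivatives in Eq.~(\ref{red1}) act on these matrices as $\partial_i+[{\sf C}_i,\,\cdot\,]$, with
\begin{equation}
{\sf C}_r=u\begin{pmatrix}0&0\\1&-1\end{pmatrix},\qquad {\sf C}_y=v\begin{pmatrix}-1&1\\0&0\end{pmatrix}.
\end{equation}
Write $u_r=\partial_ru$ and $v_y=\partial_yv$, and note that $u_r+u^2-v_y-v^2=-2\mu$.
The first row of Eq.~(\ref{red1}) is then
\begin{equation}
-2\Sigma R^\omega{}_\omega=\Delta''-u\Delta'+vP'+\Delta(v^2-u_r)+P(v_y-u^2)\,,\qquad
R^\omega{}_\varpi=\frac{\mu P}{\Sigma}\,. \label{R00}
\end{equation}
For Eq.~(\ref{red2}) we need
\begin{equation}
\begin{gathered}
-2\Sigma K=\Delta u_r+Pv_y+\frac12(u\Delta'+vP')\,,\\
\nabla_r\nabla_r\ln\sqrt{\Delta P}=\frac{\Delta''}{2\Delta}-\frac{\Delta'^2}{4\Delta^2}-\frac{u\Delta'-vP'}{4\Delta}\,,\qquad
\nabla_r\nabla_y\ln\sqrt{\Delta P}=-\frac{v\Delta'}{4\Delta}-\frac{uP'}{4P}\,,\\
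{\rm tr}\,{\sf M}_r^2=(\Delta'-u\Delta)^2+u^2\Delta(\Delta-2P)\,,\qquad
{\rm tr}\,{\sf M}_r{\sf M}_y=vP\Delta'+u\Delta P'\,.
\end{gathered}
\end{equation}
These give $R_{ry}=0$ and
\begin{equation}
-2\Sigma R^r{}_r=\Delta''-u\Delta'+vP'+\Delta(u_r+u^2)+P(v_y-u^2)\,. \label{R11}
\end{equation}
Equations (\ref{coeff1}) and (\ref{coeff2}) imply $-2\Sigma({\cal V}-{\cal E})=\Delta''-u\Delta'+vP'+(\Delta-P)(u^2-v_y)$.
Comparing with Eqs.~(\ref{R00}) and (\ref{R11}), we find
\begin{equation}
R^\omega{}_\omega={\cal V}-{\cal E}-\frac{\mu\Delta}{\Sigma}\,,\qquad
R^r{}_r={\cal V}-{\cal E}+\frac{\nu\Delta}{\Sigma}\,.
\end{equation}
The other components follow from the exchange $(r,X,\Delta,\omega)\leftrightarrow(y,Y,P,\varpi)$.
It sends $h\to-h$, which leaves Eqs.~(\ref{red1}) and (\ref{red2}) unchanged, and it reverses the signs of ${\cal E}$ and $\mu$.
Since $\xi_\alpha dx^\alpha=(P\varpi-\Delta\omega)/\Sigma$, these are precisely the components of Eq.~(\ref{ricci}).

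\end{document}
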